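\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}

\title{A short proof of the non-commutative Odlyzko bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns lower bounds for the discriminant of an order in a central
division algebra over a number field. Such bounds limit the coding gain of the
associated space-time lattice codes. Linowitz, Satriano and Vehkalahti proved
three of them, using a theorem on minimal discriminants and three computer
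searches over pairs of prime powers. We deduce all three from one inequality,
which is considerably stronger in two of the cases. The proof counts the
ramified primes of all multiples of the Brauer class at once. What remains is a
minimization in one variable, which is settled by a short table and an
elementary estimate.
\end{abstract}

\section{Introduction}

Take a central division algebra $\A$ of degree $n$ over a number field $K$, and
a $\Z$-order $\Lambda\subset\A$. Under a suitable embedding $\Lambda$ becomes a
lattice code for the multiblock fading channel, with normalized minimum
determinant
\begin{equation}\label{delta}
\delta(\Lambda)=|d(\Lambda/\Z)|^{-1/2n},
\end{equation}
where $d(\Lambda/\Z)$ is the discriminant formed with the reduced trace
\cite{VHO}. To find the limits of such codes one must therefore ask how small
this discriminant can be, given $n$ and the signature of $K$.

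For $n=1$ the Odlyzko bounds \cite{Odlyzko} give an answer, and they were applied
to codes in \cite{BOV}. For $n\ge2$ and a fixed center, the minimal discriminant
was expressed through the two smallest primes of $K$ in \cite{HLRV},
\cite{Thesis} and \cite{VHO}. Linowitz, Satriano and Vehkalahti \cite{LSV} then
allowed the center to vary. Their idea, which we keep, is that a prime of small
norm lowers the discriminant of the algebra but raises Poitou's lower bound
\cite{Poitou} for the discriminant of the center.

The main results of \cite{LSV} are its Theorems 6.1--6.3 (we use the numbering
of the arXiv version). Their proof, the only one known to us, begins with the
minimal discriminant theorem of \cite{Thesis}. That theorem has three cases,
and each leads to a family of functions of two prime powers. These are minimized
by computer, over ranges that reach $992129$ for the prime powers and $20000$
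for $n$.

We use neither the minimal discriminant theorem nor these searches. We apply
Poitou's inequality to the primes that ramify in $\A$, rather than to the
smallest primes of $K$. Each of the $n-1$ nonzero multiples of the Brauer class
of $\A$ ramifies at two places or more, and adding up these contributions treats
all signatures together. The only numerical problem left is to minimize a
function of one prime power. Some arithmetic is needed here, since the minimizers
are part of the statement. It comes down to eighteen finite sums, all of whose
values are printed below.

That a nontrivial division algebra has at least two nonzero Hasse invariants is
also the starting point of \cite{HLRV}. Summing over all multiples of the class
imitates the conductor-discriminant formula. When no real place ramifies, the
resulting count is the same inequality that the Riemann--Hurwitz formula gives
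for a cyclic cover of the projective line.

Section \ref{prelim} recalls two classical theorems on division algebras. Section
\ref{bounds} contains the main results and their proofs. Section \ref{use}
compares them with \cite{LSV} and deals with two apparent misprints there.

\section{Preliminaries on division algebras}\label{prelim}

Throughout, $K$ has degree $d$, discriminant $d_K$ and $r_1$ real places. The
algebra $\A$ has degree $n\ge2$ and ramifies at $\omega$ of the real places. The
letter $P$ denotes a nonzero prime ideal of $\OO_K$, and $NP$ its norm. For a
class $\beta$ in the Brauer group $\Br(K)$, we write $\inv_v\beta\in\Q/\Z$ for
its Hasse invariant at the place $v$. This lies in $\frac12\Z/\Z$ when $v$ is
real and vanishes when $v$ is complex. Let $\alpha$ be the class of $\A$. The
\emph{local index} $m_P$ is the order of $\inv_P\alpha$.

\begin{theorem}[{\cite[(32.13) and Theorem 32.19]{Reiner}}]\label{brauer}
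The homomorphism $\beta\mapsto(\inv_v\beta)_v$ embeds $\Br(K)$ in
$\bigoplus_v\Q/\Z$, and $\sum_v\inv_v\beta=0$ for every $\beta$. The class
$\alpha$ has order $n$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 32.1 and Exercise 25.1]{Reiner}}]\label{disc}
A maximal order $\Lambda$ of $\A$ satisfies
\begin{equation}\label{discformula}
|d(\Lambda/\Z)|^{1/n^2}=|d_K|\prod_P NP^{\,1-1/m_P}.
\end{equation}
\end{theorem}

Every order lies in a maximal one, so \eqref{discformula} holds with $\ge$ for
an arbitrary $\Z$-order.

\section{Bounding the discriminant}\label{bounds}

Let $\varphi(u)=3u^{-3}(\sin u-u\cos u)$ and $f=\varphi^2$. Following
\cite{LSV}, let $h$ be equal to $f$ on $[0,4]$ and to $0$ on $(4,\infty)$, and
put
\[
C_h(q,y)=4\sum_{j\ge1}\frac{\log q}{1+q^j}\,h(j\sqrt y\log q).
\]
Define $C_f$ in the same way with $f$ in place of $h$. With $\gamma$ denoting
Euler's constant, set
\begin{align*}
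I(y)&=\int_0^\infty\bigl(1-f(x\sqrt y)\bigr)
\Bigl(\frac d{\sinh x}+\frac{r_1}{2\cosh^2(x/2)}\Bigr)dx,\\
Z(y)&=\exp\Bigl(r_1+d(\gamma+\log4\pi)-\frac{12\pi}{5\sqrt y}-I(y)\Bigr),
\qquad z(y)=Z(y)^{n^2}.
\end{align*}

Fix $y_0\in\{0.1,2\}$ and abbreviate $c(q)=C_h(q,y_0)$. Let $p$ be the prime
power given by Table \ref{ptable}. We write
\[
B(q)=q^{n(n-1)}e^{n^2c(q)}
\qquad\text{and, if $n=2m$,}\qquad
B'(q)=q^{m(m-1)}e^{n^2c(q)}.
\]
Finally, let $\varepsilon=\min(\omega,2)$ if $n\equiv2\pmod4$, and
$\varepsilon=0$ otherwise.

\begin{table}[!ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$ & $2$ & $3$ & $4$ & $5$ & $6$ & $\ge7$\\ \hline
$y_0=0.1$ & $13$ & $7$ & $4$ & $3$ & $3$ & $2$\\ \hline
$y_0=2$ & $7$ & $4$ & $3$ & $3$ & $3$ & $2$\\ \hline
\end{tabular}
\caption{The prime power $p$}
\label{ptable}
\end{table}

\begin{theorem}\label{main}
For every $\Z$-order $\Lambda$ of $\A$ and every $0<y\le y_0$,
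\[
|d(\Lambda/\Z)|\ \ge\ B(p)^{\,2-\varepsilon/(n-1)}\,z(y).
\]
\end{theorem}

From this we will deduce Theorems 6.1, 6.2 and 6.3 of \cite{LSV}. They are
contained in the three parts of the next statement.

\begin{theorem}\label{three}
Let $\Lambda$ and $y$ be as above, put $D=|d(\Lambda/\Z)|/z(y)$, and let $q$ be
any prime power with $9\le q\le64$.
\begin{enumerate}
\item Suppose that $\omega=0$. Then $D\ge B(p)^2$. For $n\ge7$,
\[
D\ge4^{n(n-1)}\kappa^{n^2},\qquad
\kappa=\begin{cases}53.450,&y_0=0.1,\\ 8.134,&y_0=2.\end{cases}
\]
\item Suppose that $r_1=1$ and $n=2m$ with $m$ odd. Then $D\ge B(p)$ if $n=2$,
and $D\ge B(p)B'(q)$ if $n\ge6$. For $n\ge10$,
\[
D\ge2^{n(n-1)}41^{m(m-1)}\kappa^{n^2},\qquad
\kappa=\begin{cases}9.572,&y_0=0.1,\\ 2.852,&y_0=2.\end{cases}
\]
\item Suppose that $r_1\ge2$ and $n=2m\ge6$ with $m$ odd. Then $D\ge B'(q)^2$,
and
\[
D\ge\ell^{2m(m-1)}\kappa^{n^2},\qquad
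(\ell,\kappa)=\begin{cases}(37,1.803),&y_0=0.1,\\
(9,1.189)\text{ or }(11,1.091),&y_0=2.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The pairs $(p_1,p_2)$ listed in \cite{LSV} have the form $(p,p)$, $(p,q)$ and
$(q,q)$ in the three cases, always with $9\le q\le64$. The exception is $n=2$ in
the second case, where $p_2$ contributes no factor; see also Remark
\ref{misprints}. Since Theorem \ref{three} allows every such $q$, we never need
to determine which one is listed for a given $n$.
\end{remark}

Our analytic input is the same as that of \cite{LSV}. It is the unconditional
Odlyzko bound for the number field $K$, with its local terms.

\begin{theorem}[{Poitou \cite{Poitou}; see also \cite[Theorem 2.4]{BD}}]\label{poitou}
For all $y>0$,
\[
\log|d_K|\ge\log Z(y)+\sum_PC_f(NP,y).
\]
\end{theorem}

\begin{lemma}\label{basic}
We have $|\varphi(u)|\le1$ and $\varphi(u)\ge1-u^2/10$, and $h$ is
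nonincreasing. Consequently $C_f(q,y)\ge c(q)\ge0$ for $q\ge2$ and $0<y\le y_0$.
\end{lemma}

\begin{proof}
The first two inequalities follow from
$\varphi(u)=\frac32\int_0^1(1-s^2)\cos(us)\,ds$ and $\cos x\ge1-x^2/2$. The
function $\sin u-u\cos u$ rises from $0$ on $[0,\pi]$, falls on $[\pi,4]$, and
is positive at $4$. Hence $\varphi>0$ on $[0,4]$. As
$(u^4\varphi')'=-u^4\varphi$, it follows that $\varphi$ decreases on $[0,4]$.
So $h$ is nonincreasing, and $f(x\sqrt y)\ge h(x\sqrt y)\ge h(x\sqrt{y_0})\ge0$
for $x\ge0$.
\end{proof}

\subsection{Two technical propositions}

The first proposition takes the place of the minimal discriminant theorem.

\begin{proposition}\label{count}
$\displaystyle\sum_Pn\Bigl(1-\frac1{m_P}\Bigr)\ge2(n-1)-\varepsilon.$
\end{proposition}

\begin{proof}
For $1\le j\le n-1$, let $S_j$ be the set of primes $P$ with
$\inv_P(j\alpha)\ne0$. A prime $P$ lies in $S_j$ exactly when $m_P\nmid j$,
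which happens for $n-n/m_P$ values of $j$. The sum in question is therefore
$\sum_j|S_j|$.

By Theorem \ref{brauer}, a nonzero Brauer class ramifies at two places or more.
An even multiple of $\alpha$ ramifies at no infinite place, so $|S_j|\ge2$ for
even $j$. Likewise, if $2j\alpha\ne0$, then $2j\alpha$ ramifies at two finite
primes, and both lie in $S_j$. Thus $|S_j|\ge2$ unless $j=n/2$ and $j$ is odd.
This exception occurs only when $n\equiv2\pmod4$. In that case $j\alpha$ ramifies
at $\omega$ real places, so $|S_j|\ge\max(2-\omega,0)=2-\varepsilon$.
\end{proof}

The second proposition takes the place of the three searches. Define
\[
w_n(q)=\Bigl(1-\frac1n\Bigr)\log q+c(q),
\qquad\text{so that}\qquad B(q)=e^{n^2w_n(q)}.
\]

\begin{proposition}\label{minimum}
For every prime power $q>1$ we have $w_n(q)\ge w_n(p)$.
\end{proposition}

\begin{proof}
Let $q'$ be the prime power following $q$. Then
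\[
w_n(q')-w_n(q)=\Bigl(1-\frac1n-s(q)\Bigr)\log\frac{q'}q,
\qquad\text{where}\quad s(q)=\frac{c(q)-c(q')}{\log(q'/q)}
\]
does not depend on $n$. Table \ref{ctable} lists the first values of $c$ and
$s$. Each $c(q)$ is a sum of at most $18$ nonzero terms, because $h$ vanishes
beyond $4$.

\begin{table}[!ht]
\centering
\begin{tabular}{|c||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{$y_0=0.1$} & \multicolumn{2}{c|}{$y_0=2$}\\ \hline
$q$ & $c(q)$ & $s(q)$ & $c(q)$ & $s(q)$\\ \hline
$2$ & $1.98938$ & $0.847$ & $1.04806$ & $0.835$\\
$3$ & $1.64559$ & $0.785$ & $0.70916$ & $0.749$\\
$4$ & $1.41970$ & $0.735$ & $0.49366$ & $0.654$\\
$5$ & $1.25551$ & $0.676$ & $0.34752$ & $0.520$\\
$7$ & $1.02774$ & $0.623$ & $0.17254$ & $0.377$\\
$8$ & $0.94443$ & $0.594$ & $0.12208$ & $0.301$\\
$9$ & $0.87445$ & $0.555$ & $0.08662$ & \\
$11$ & $0.76302$ & $0.509$ & & \\
$13$ & $0.67786$ & $0.463$ & & \\
$16$ & $0.58166$ & $0.430$ & & \\
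$17$ & $0.55556$ & & & \\ \hline
\end{tabular}
\caption{Values of $c$ and $s$, truncated after the last digit shown}
\label{ctable}
\end{table}

Both columns of $s$ decrease. Among the tabulated prime powers, $w_n$ is
therefore least at the first $q$ with $s(q)<1-1/n$. Comparing with
$1-1/n=\frac12,\frac23,\frac34,\frac45,\frac56$ and with $1-1/n\ge\frac67$, we
read off Table \ref{ptable}.

Now let $q$ lie beyond the table. Put $Q=13$ if $y_0=0.1$ and $Q=7$ if $y_0=2$.
It suffices to show that $w_2(q)\ge w_2(Q)$, for then
\[
w_n(q)-w_n(Q)=w_2(q)-w_2(Q)+\Bigl(\frac12-\frac1n\Bigr)\log\frac qQ\ge0.
\]
If $y_0=2$, then $w_2(q)\ge\frac12\log11>1.19>w_2(7)$.

If $y_0=0.1$, then $q\ge19$ and $w_2(13)<1.961$. Write $t=\log q$. For $t\ge4$
we have $w_2(q)\ge2$. For $t<4$, keep only the first term of $c(q)$ and apply
Lemma \ref{basic}:
\[
c(q)\ge\frac{4t(1-t^2/100)^2}{1+q}>\frac{9.8}{1+q}.
\]
The last step holds because the numerator increases for $t^2<20$ and exceeds
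$9.8$ at $t=\log19$. The function $\frac12\log q+9.8/(1+q)$ increases for
$q\ge19$, since $(1+q)^2>19.6\,q$ there. Its value at $19$ exceeds $1.962$, and
so $w_2(q)>w_2(13)$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{three}}

We begin with Theorem \ref{main}. Combining Theorem \ref{disc}, Theorem
\ref{poitou} and Lemma \ref{basic}, and discarding the unramified primes, we get
\begin{equation}\label{combined}
\frac1{n^2}\log|d(\Lambda/\Z)|\ge\log Z(y)+
\sum_{m_P>1}\Bigl[\Bigl(1-\frac1{m_P}\Bigr)\log NP+c(NP)\Bigr].
\end{equation}
Put $\theta_P=(1-1/m_P)/(1-1/n)$. Since $\theta_P\le1$ and $c\ge0$, the bracket
is at least $\theta_Pw_n(NP)$. By Proposition \ref{minimum} this is at least
$\theta_Pw_n(p)$. Proposition \ref{count} says that
$\sum_P\theta_P\ge2-\varepsilon/(n-1)$. As $w_n(p)>0$, the sum in
\eqref{combined} is at least $\bigl(2-\varepsilon/(n-1)\bigr)w_n(p)$, which
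proves Theorem \ref{main}.

We turn to Theorem \ref{three}. Part 1 is the case $\varepsilon=0$. For $n\ge7$
we have $p=2$, and Table \ref{ctable} gives $e^{2c(2)}>53.450$ for $y_0=0.1$ and
$e^{2c(2)}>8.134$ for $y_0=2$. The case $n=2$ of part 2 holds because
$\varepsilon\le1$.

In the remaining cases $n=2m\ge6$. With $E=B(p)^{(n-2)/(n-1)}$, Theorem
\ref{main} gives
\begin{equation}\label{DE}
D\ge B(p)E\quad\text{if } r_1=1,\qquad\qquad D\ge E^2\quad\text{in general}.
\end{equation}
Let $b=1$ if $y_0=0.1$ and $b=\frac14$ if $y_0=2$. We have
$w_n(p)\ge w_6(p)\ge w_6(3)$, and $w_6(3)$ exceeds $2.56$ and $1.62$ for the two
values of $y_0$. Hence
\[
\frac1{n^2}\log E\ge\frac45\,w_6(3)>1.04+b>\frac14\log64+b.
\]
Since $m(m-1)<n^2/4$, it follows that
\begin{equation}\label{E}
E>64^{m(m-1)}e^{bn^2}.
\end{equation}

Next, $c(q)<b$ for every prime power $q\ge9$. For $y_0=0.1$ we have $c(9)<1$,
and $c(q)\le4\log q/(q-1)<1$ when $q\ge11$. For $y_0=2$ only the first term of
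$c(q)$ can be nonzero, and it is nonincreasing in $q$, so
$c(q)\le c(9)<\frac14$. Thus \eqref{E} gives $E>B'(q)$ for $9\le q\le64$, and
\eqref{DE} yields the bounds involving $B'$.

The bounds with decimal constants also follow from \eqref{DE} and \eqref{E}.
Indeed $p=2$ for $n\ge10$, and $e^{c(2)+b}$ exceeds the constant $\kappa$ of part
2, while $e^{2b}$ exceeds those of part 3. This completes the proof.
\hfill$\blacksquare$

\section{Using the bounds}\label{use}

Together with \eqref{delta}, Theorem \ref{main} shows that for $0<y\le y_0$
\[
\delta(\Lambda)\le\Bigl(e^{(2-\varepsilon/(n-1))\,w_n(p)}\,Z(y)\Bigr)^{-n/2}.
\]
When $\varepsilon=0$ this agrees with the bound from \cite[Theorem 6.1]{LSV}. In
the other two cases it is stronger for $n\ge6$. For example, let $n=6$,
$r_1\ge2$ and $y_0=0.1$. Theorem \ref{main} gives
$|d(\Lambda/\Z)|^{1/36}>60\,Z(y)$, whereas the factor in
\cite[Theorem 6.3]{LSV} is $64^{1/3}e^{2c(64)}<5.8$.

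The gain has a simple source. When $n=2m$, the estimate quoted in
\cite[Theorem 5.1]{LSV} uses the exponent $m(m-1)$, but by \eqref{discformula} a
prime of local index $m$ occurs with exponent $4m(m-1)$. This margin is what
allowed the rough inequality \eqref{E} to replace two of the searches.

\begin{remark}\label{misprints}
Two points in the printed statements of \cite{LSV} call for comment. Neither
affects the proofs above.

First, Section VII of \cite{LSV} displays $I(y)$ with $1/\cosh(x/2)$ in place of
Poitou's $1/(2\cosh^2(x/2))$. Call that integral $\tilde I(y)$. Since
$\tilde I\ge I$, our theorems hold with either one.

Second, for $y_0=2$, Theorem 6.2 of \cite{LSV} refers to a table computed for
$y_0=0.1$. Theorem \ref{three} covers all its entries with $n\ge6$. For $n=2$
the table has $p_1=13$, while the proof in \cite[Proposition 6.8]{LSV} gives
$p_1=7$, as ours does. We regard $13$ as a misprint, and do not claim that
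version with Poitou's $I$.

With $\tilde I$, even that version follows from Theorem \ref{main}. Here
$r_1=1$, and since $\frac12\log13+C_h(13,2)<1.305$, it is enough to show that
$w_2(p)+\tilde I(y)-I(y)\ge1.305$ for some admissible $y_0$. For $y\le0.1$, take
$y_0=0.1$, so that $w_2(p)>1.96$. For $0.1<y\le2$, take $y_0=2$, so that
$w_2(p)>1.145$. By Lemma \ref{basic} and the bound $|\varphi(u)|\le3(1+u)/u^3$
for $u>4$, we have $f(u)<\frac34$ for $u^2\ge1.6$ and $f(u)<\frac12$ for
$u^2\ge3.6$. Therefore $\tilde I(y)-I(y)\ge\frac14\bigl(T(4)+T(6)\bigr)>0.17$,
where
\[
T(a)=\int_a^\infty\Bigl(\frac1{\cosh(x/2)}-\frac1{2\cosh^2(x/2)}\Bigr)dx
=4\arctan e^{-a/2}-\frac2{1+e^a}.
\]
\end{remark}

\end{document}
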